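\documentclass{amsart}
\usepackage{amsmath,amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\mean}[1]{\langle #1\rangle}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The sharp range for double phase with Muckenhoupt coefficients]{The sharp range of H\"older regularity for double phase problems with Muckenhoupt-type coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adamadze, Diening, Kopaliani and Ok proved that solutions of the double phase equation are H\"older continuous under a Muckenhoupt condition on the energy density. We identify their condition as the case $\alpha=n(q-p)/p$ of an explicit scale $A_{q,\alpha}$ of conditions on the modulating coefficient. We then prove H\"older continuity and Harnack's inequality for all quasi-minimizers as soon as $\alpha\ge\max\{q-p,\,(n-1)(q-p)/p-q\}$. No a priori boundedness is assumed. For every $p\le n$ this range is optimal.
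\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the double phase energy
\[
\J(v):=\int_\Omega\phi(x,|\nabla v|)\,dx,\qquad \phi(x,t):=\tfrac1p t^p+\tfrac1q a(x)t^q,
\]
where $\Omega\subset\R^n$ is open, $n\ge2$, $1<p<q<\infty$ and $0\le a\in L^1_{\rm loc}(\Omega)$. Its Euler--Lagrange equation is
\begin{equation}\label{eq:pde}
-\operatorname{div}\big(|\nabla u|^{p-2}\nabla u+a(x)|\nabla u|^{q-2}\nabla u\big)=0.
\end{equation}
We ask how little can be assumed about $a$ if all solutions are to be H\"older continuous. Only $p\le n$ is of interest, since Morrey's embedding settles the case $p>n$.

The model goes back to Zhikov \cite{Zhi}. For $a\in C^{0,\alpha}$, Baroni, Colombo and Mingione \cite{CMa,CMb,BCM15,BCM18} proved regularity of all minimizers if $q/p\le1+\alpha/n$, and of bounded minimizers if $q\le p+\alpha$. Harjulehto, H\"ast\"o and Lee \cite{HHL} obtained H\"older continuity under the corresponding two alternatives for generalized Orlicz growth. These results compare values of the integrand at different points, so they do not allow rough weights in the sense of Fabes, Kenig and Serapioni \cite{FKS}.

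Adamadze, Diening, Kopaliani and Ok \cite{ADKO} recently proved H\"older continuity under the Muckenhoupt condition $\phi\in\mathcal A$, that is,
\begin{equation}\label{eq:A}
\sup_Q|Q|^{-1}\|1_Q\|_\phi\|1_Q\|_{\phi^*}<\infty .
\end{equation}
Under the same condition Tran and Nguyen \cite{TN} obtained Harnack's inequality for quasi-minimizers. See \cite{NT} for multi-phase energies with Muckenhoupt weights and \cite{ABD} for variable exponents.

We show that a weaker condition suffices. Write $\ell_Q$ for the side length of a cube $Q$ and $\mean f_Q$ for the mean of $f$ over $Q$. For $\alpha>0$ we say that $a\in A_{q,\alpha}(\Omega)$ if
\begin{equation}\label{eq:class}
[a]_{q,\alpha}:=\sup_{Q\Subset\Omega}\ \mean{a+\ell_Q^\alpha}_Q\,\big\langle(a+\ell_Q^\alpha)^{-\frac1{q-1}}\big\rangle_Q^{q-1}<\infty .
\end{equation}
This class contains all $A_q$ weights and, for $\alpha\le1$, all nonnegative $C^{0,\alpha}$ functions. On bounded sets it grows as $\alpha$ decreases. Our main result is the following. Quasi-minimizers are defined in Section~\ref{sec:model}, and they include the weak solutions of \eqref{eq:pde}.

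\begin{theorem}[H\"older regularity]\label{thm:main}
Let $a\in A_{q,\alpha}(\Omega)$, where
\begin{align}
q&\le p+\alpha,\label{eq:gap1}\\
(n-1)(q-p)&\le p\,(q+\alpha).\label{eq:gap2}
\end{align}
Then every $\Lambda$-quasi-minimizer $u$ of $\J$ belongs to $C^{0,\beta}_{\rm loc}(\Omega)$, where $\beta\in(0,1)$ depends only on the data $n,p,q,\alpha,[a]_{q,\alpha},\Lambda$. Moreover, let $2Q\Subset\Omega$ and let $H\ge1$ satisfy
\begin{equation}\label{eq:H}
\ell_Q^{\,p+\alpha-q}\big(\osc_{2Q}u\big)^{q-p}\le H .
\end{equation}
Then, with $c$ depending only on the data and $H$,
\begin{gather}
\osc_Q u+\ell_Q^\beta[u]_{C^{0,\beta}(Q)}\le c\fint_{2Q}|u-\mean u_{2Q}|\,dx,\label{eq:holder}\\
\sup_Qu\le c\inf_Qu\qquad\text{if }u\ge0\text{ in }2Q.\label{eq:harnack}
\end{gather}
For locally bounded $u$, all of this holds without \eqref{eq:gap2}.
\end{theorem}

If \eqref{eq:gap2} is strict, then $H$ is controlled by the energy (Theorem~\ref{thm:bounded}). The next result places the condition of \cite{ADKO} on our scale.

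\begin{theorem}[Characterization of $\mathcal A$]\label{thm:char}
Let $\Omega=\R^n$ and $\alpha_0:=n(q-p)/p$. Then $\phi\in\mathcal A$ if and only if $a\in A_{q,\alpha_0}(\R^n)$.
\end{theorem}

Thus \cite{ADKO,TN} treat $\alpha=\alpha_0$, whereas Theorem~\ref{thm:main} only needs
\[
\alpha\ge\alpha_*:=\max\Big\{q-p,\ \frac{(n-1)(q-p)}p-q\Big\}.
\]
For $p=n$ we have $\alpha_*=\alpha_0$. For every $p<n$ we have $\alpha_*<\alpha_0$, and the class of coefficients is strictly larger (Example~\ref{ex:strict}). The value $\alpha_*$ cannot be lowered.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $p\le n$, $0<\alpha<\alpha_*$ and $\Omega=(-1,1)^n$. Then there are $a\in A_{q,\alpha}(\Omega)$ and a weak solution $u\in W^{1,\phi}(\Omega)$ of \eqref{eq:pde} that is not locally H\"older continuous. If \eqref{eq:gap1} fails, $u$ can be chosen bounded. If \eqref{eq:gap2} fails, $u$ can be chosen not locally bounded. In both cases $a^{1/\alpha}$ is Lipschitz.
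\end{theorem}

To our knowledge, the threshold \eqref{eq:gap2} is new even for H\"older continuous coefficients. For $\alpha=0$ it becomes the condition $\frac1p-\frac1q\le\frac1{n-1}$, under which Hirsch and Sch\"affner \cite{HS} proved local boundedness for general $(p,q)$-growth. As an illustration take $p=2$, $q=3$ and Lipschitz $a$. The condition $q/p\le1+\alpha/n$ requires $n=2$, and \cite{HS} combined with \cite{CMb} reaches $n\le7$. By Theorems~\ref{thm:main} and~\ref{thm:sharp}, all solutions for all such $a$ are locally H\"older continuous exactly when $n\le9$.

The proof in \cite{ADKO} rests on a generalized Jensen inequality that is equivalent to \eqref{eq:A}, so it is not available here. Instead we use a stopping time argument to find cubes $P$ on which $a$ may be replaced by $\ell_P^\alpha$. A bounded function can be cut out on these cubes at a price that is paid by the $p$-energy. This gives a Poincar\'e inequality for bounded functions under \eqref{eq:gap1}.

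For local boundedness we adapt the cut-off function to the solution. This idea is taken from Bella and Sch\"affner \cite{BS} and from \cite{HS}, where it is combined with the Sobolev inequality on spheres. Our hypothesis gives no control of $a$ on individual spheres. We therefore select radii at which $|\nabla u|^p$ satisfies a Morrey bound, and apply our Poincar\'e inequality to truncations in the manner of Maz'ya. The scale depends on the level, as in Hedberg's argument \cite{Hed}.

Section~\ref{sec:two} treats the class $A_{q,\alpha}$ and the Poincar\'e inequalities. Theorem~\ref{thm:main} is proved in Section~\ref{sec:reg} and Theorem~\ref{thm:sharp} in Section~\ref{sec:sharp}.

\section{The double phase model and the class $A_{q,\alpha}$}\label{sec:two}

\subsection{The model}\label{sec:model}
Cubes are open and parallel to the axes, and $rQ$ is the concentric dilate of $Q$. Suprema and oscillations are essential ones. For a weight $w$ let $w(E):=\int_Ew\,dx$. We put
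\[
\gamma:=p+\alpha-q,\qquad m(Q):=\mean a_Q+\ell_Q^\alpha,\qquad (M_Q\phi)(t):=\fint_Q\phi(x,t)\,dx .
\]
Unless stated otherwise, constants, including those in $\lesssim$ and $\eqsim$, depend only on the data. We often use that $\phi(x,st)/\phi(x,t)$ lies between $s^p$ and $s^q$.

As in \cite{ADKO}, $\phi^*$ is the conjugate of $\phi$ and $\|\cdot\|_\phi$ is the Luxemburg norm, so that $\|f\|_\phi\eqsim\|f\|_p+\|a^{1/q}f\|_q$. The corresponding Sobolev space is $W^{1,\phi}$. Weak solutions are tested with $W_0^{1,\phi}:=W^{1,1}_0\cap W^{1,\phi}$.

A function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\phi(\cdot,|\nabla u|)\in L^1_{\rm loc}(\Omega)$ is a \emph{$\Lambda$-quasi-minimizer}, $\Lambda\ge1$, if
\[
\int_{\{\psi\ne0\}}\phi(x,|\nabla u|)\,dx\le\Lambda\int_{\{\psi\ne0\}}\phi(x,|\nabla(u+\psi)|)\,dx
\]
for all compactly supported $\psi\in W^{1,1}(\Omega)$. Then $\pm u+k$ is one as well, for every $k\in\R$. A weak solution $u\in W^{1,\phi}(\Omega)$ is a $1$-quasi-minimizer. Indeed, we may assume that $\psi$ has finite energy. Its truncations are test functions, so by dominated convergence the equation may be tested with $\psi$, and convexity gives the claim.

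\subsection{Muckenhoupt condition}
Let $a\in A_{q,\alpha}(\Omega)$ and $K:=[a]_{q,\alpha}\ge1$.

\begin{lemma}\label{lem:Aq}
Let $Q\Subset\Omega$, $b\ge\ell_Q^\alpha$ and $w:=a+b$. Then $\mean w_P\mean{w^{-1/(q-1)}}_P^{q-1}\le K$ for all cubes $P\subset Q$. Moreover, there are $\sigma_0>\frac1{q-1}$ and $\epsilon_0>0$, depending only on $n,q,K$, such that for all measurable $E\subset Q$
\begin{gather}
\mean{w^{-\sigma_0}}_Q\lesssim\mean w_Q^{-\sigma_0},\label{eq:open}\\
\frac1K\Big(\frac{|E|}{|Q|}\Big)^q\le\frac{w(E)}{w(Q)}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\epsilon_0}.\label{eq:Ainf}
\end{gather}
\end{lemma}

\begin{proof}
By the reverse Minkowski inequality, $h(f):=\mean{f^{-1/(q-1)}}_P^{1-q}$ is superadditive. Hence
\[
\mean w_P\le K\,h(a+\ell_P^\alpha)+(b-\ell_P^\alpha)\le K\,h(w),
\]
which is the first claim. H\"older's inequality now gives the lower bound in \eqref{eq:Ainf}. The classical reverse H\"older inequality $\mean{f^{1+\epsilon}}_Q\lesssim\mean f_Q^{1+\epsilon}$ for Muckenhoupt weights \cite[Theorem~7.2.2]{Gra} uses only subcubes of $Q$ in its proof. It therefore applies to $f=w^{-1/(q-1)}$ and to $f=w$. This gives \eqref{eq:open} and the upper bound in \eqref{eq:Ainf}.
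\end{proof}

On a cube $Q$, condition \eqref{eq:class} ignores all values of $a$ below $\ell_Q^\alpha$. The next lemma replaces this error by errors $\ell_P^\alpha$ on small cubes $P$.

\begin{lemma}[Stopped coefficient]\label{lem:stop}
There is $\sigma>\frac1{q-1}$, depending only on the data, with the following property. Every cube $Q\Subset\Omega$ has a family $\mathcal S$ of disjoint dyadic subcubes such that the function
\[
\omega:=\ell_P^\alpha\ \text{ on }P\in\mathcal S,\qquad\omega:=a\ \text{ on }Q\setminus\textstyle\bigcup\mathcal S
\]
satisfies $\mean{\omega^{-\sigma}}_Q\lesssim m(Q)^{-\sigma}$.
\end{lemma}

\begin{proof}
By \eqref{eq:Ainf} there is $D>1$ such that $m(\hat P)\le D\,m(P)$ whenever $P$ is a dyadic child of $\hat P$. Let $L>D$, to be fixed below, and put $\lambda_k:=L^{-k}m(Q)$. Starting from $\mathcal G_0:=\{Q\}$, we construct families $\mathcal G_k$ of disjoint dyadic cubes with
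\begin{equation}\label{eq:gen}
\lambda_k/D<m(P)\le\lambda_k\qquad\text{for }P\in\mathcal G_k.
\end{equation}
Let $P\in\mathcal G_k$. If $\ell_P^\alpha>\lambda_{k+1}$, we put $P$ into $\mathcal S$ and do not subdivide it. Otherwise we put into $\mathcal G_{k+1}$ the maximal dyadic cubes $P'\subset P$ with $m(P')\le\lambda_{k+1}$. They are proper subcubes because $L>D$, so they satisfy \eqref{eq:gen} by maximality.

In the second case let $w:=a+\ell_P^\alpha$. Then $\mean w_{P'}\le2\lambda_{k+1}$. Jensen's inequality, \eqref{eq:open} and \eqref{eq:gen} give
\[
(2\lambda_{k+1})^{-\sigma_0}\sum_{P'}|P'|\le\int_Pw^{-\sigma_0}\,dx\lesssim\lambda_k^{-\sigma_0}|P|.
\]
So the decreasing sets $G_k:=\bigcup\mathcal G_k$ satisfy $|G_k|\le(c_1L^{-\sigma_0})^k|Q|$ with $c_1$ independent of $L$. Fix $\sigma\in(\frac1{q-1},\sigma_0)$, and then $L$ such that $c_1L^{\sigma-\sigma_0}\le\frac12$.

We claim that $\omega\ge\lambda_{k+1}$ a.e.\ on $G_k\setminus G_{k+1}$. This is clear on the cubes of $\mathcal S\cap\mathcal G_k$. Any other point $x$ of this set lies outside $\bigcup\mathcal S$, and $m(P')>\lambda_{k+1}$ for all small dyadic cubes $P'\ni x$. The claim follows from Lebesgue's differentiation theorem. Since $|G_k|\to0$, we conclude that
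\[
\mean{\omega^{-\sigma}}_Q\le\sum_{k\ge0}(c_1L^{-\sigma_0})^k\lambda_{k+1}^{-\sigma}\le2L^\sigma m(Q)^{-\sigma}.\qedhere
\]
\end{proof}

Fix $\vartheta\in(\frac1p,1)$ so close to $1$ that $\sigma_1:=\vartheta/(q\vartheta-1)\le\sigma$. For measurable $g\ge0$, H\"older's inequality and Lemma~\ref{lem:stop} give
\begin{equation}\label{eq:jensen}
m(Q)\mean g_Q^q\le m(Q)\mean{\omega^{-\sigma_1}}_Q^{1/\sigma_1}\mean{(\omega g^q)^\vartheta}_Q^{1/\vartheta}\lesssim\mean{(\omega g^q)^\vartheta}_Q^{1/\vartheta}.
\end{equation}

\subsection{Characterization of the class $\mathcal A$}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Let $\alpha=\alpha_0$, so that $\ell_Q^\alpha=|Q|^{q/p-1}$. Then $\|1_Q\|_\phi^q\eqsim|Q|^{q/p}+a(Q)=|Q|m(Q)$. By the norm conjugate formula \cite[Corollary~2.7.5]{DHHR}, $\|1_Q\|_{\phi^*}\eqsim\sup\{\int_Q|f|\,dx:\|f\|_\phi\le1\}$. Hence $\phi\in\mathcal A$ is equivalent to
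\begin{equation}\label{eq:Aequiv}
|Q|\,m(Q)\mean f_Q^q\le c\,\|f\|_\phi^q\qquad\text{for all cubes $Q$ and all }f\ge0.
\end{equation}

Assume \eqref{eq:Aequiv}. Let $w:=a+\ell_Q^\alpha$ and $f:=w^{-1/(q-1)}1_Q$. By H\"older's inequality $\|f\|_p^q\le\ell_Q^\alpha\int_Qf^q\,dx$. Thus $\|f\|_\phi^q\le c\int_Qwf^q\,dx=c|Q|\mean f_Q$, and \eqref{eq:Aequiv} becomes \eqref{eq:class}.

Conversely, let $a\in A_{q,\alpha}(\R^n)$, $f\ge0$ and $\|f\|_\phi\le1$. Take $\mathcal S$ and $\omega$ from Lemma~\ref{lem:stop}. Put $g:=\mean f_P$ on $P\in\mathcal S$ and $g:=f$ elsewhere. Then $\mean g_Q=\mean f_Q$ and
\[
\int_Q\omega g^q\,dx\le\int_Qaf^q\,dx+\sum_{P\in\mathcal S}\Big(\int_Pf^p\,dx\Big)^{q/p}\le q+p^{q/p}.
\]
Now \eqref{eq:jensen} yields \eqref{eq:Aequiv}.
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:basic}
The superadditivity used in Lemma~\ref{lem:Aq} shows that $A_q\subset A_{q,\alpha}$ and that $A_{q,\alpha}$ is closed under sums. It also shows that $A_{q,\alpha}(\Omega)\subset A_{q,\alpha'}(\Omega)$ if $\alpha'<\alpha$ and $\Omega$ is bounded. The class is closed under minima, because $\min\{w_1,w_2\}^{-s}\le w_1^{-s}+w_2^{-s}$ for $s>0$.

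Suppose next that $a(x)\le c\,(a(y)+|x-y|^\alpha)$ for all $x,y$, a condition studied in \cite{BCDM}. It holds in particular if $a^{1/\alpha}$ is Lipschitz. Then $a+\ell_Q^\alpha$ is comparable to a constant on each cube $Q$, so $a\in A_{q,\alpha}$.
\end{example}

\begin{example}\label{ex:strict}
Let $p<n$, $\alpha_*\le\alpha<\alpha_0$ and $a(x)=b(x)(x_1)_+^\alpha$, where $b$ is measurable and $1\le b\le2$. Then $a\in A_{q,\alpha}$ and Theorem~\ref{thm:main} applies. On small cubes centered at $0$, the quantity in \eqref{eq:class} with $\alpha_0$ in place of $\alpha$ is at least $c\,\ell_Q^{\alpha-\alpha_0}$. Hence $\phi\notin\mathcal A$.
\end{example}

\subsection{Poincar\'e inequalities}
From now until the end of Section~\ref{sec:reg} we assume $a\in A_{q,\alpha}(\Omega)$ and \eqref{eq:gap1}, that is, $\gamma\ge0$.

\begin{theorem}[Poincar\'e inequality for bounded functions]\label{thm:poincare}
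Let $Q\Subset\Omega$ and $v\in W^{1,1}(Q)$ with $\osc_Qv\le t$. Then
\begin{equation}\label{eq:poincare}
m(Q)\Big(\fint_Q\frac{|v-\mean v_Q|}{\ell_Q}dx\Big)^q\lesssim\Big(\fint_Q\big(a|\nabla v|^q+\ell_Q^\gamma t^{q-p}|\nabla v|^p\big)^\vartheta dx\Big)^{1/\vartheta}.
\end{equation}
Consequently,
\begin{equation}\label{eq:poincare2}
(M_Q\phi)\Big(\fint_Q\frac{|v-\mean v_Q|}{\ell_Q}dx\Big)\lesssim(1+\ell_Q^\gamma t^{q-p})\Big(\fint_Q\phi(x,|\nabla v|)^\vartheta dx\Big)^{1/\vartheta}.
\end{equation}
\end{theorem}

\begin{proof}
Take $\mathcal S$ and $\omega$ from Lemma~\ref{lem:stop}. Put $g:=\min\{\mean{|\nabla v|}_P,\,t/\ell_P\}$ on $P\in\mathcal S$ and $g:=|\nabla v|$ elsewhere. Let $\mathcal S'$ consist of those $P\in\mathcal S$ on which $g=t/\ell_P$.

Fix a coordinate direction and consider the segments that cross $Q$ in this direction, parametrized by a face of $Q$. On almost every segment the oscillation of $v$ is at most $t$, and at most the integral of $|\nabla v|$. We use the first bound on the segments that meet a cube of $\mathcal S'$, and the second on all others. The integral of the oscillation over the face is then at most
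\[
t\sum_{P\in\mathcal S'}\ell_P^{n-1}+\int_{Q\setminus\bigcup\mathcal S'}|\nabla v|\,dx=\int_Qg\,dx.
\]
Passing from $x$ to $y$ one coordinate at a time, we obtain
\[
\fint_Q|v-\mean v_Q|\,dx\le\fint_Q\fint_Q|v(x)-v(y)|\,dx\,dy\le n\ell_Q\mean g_Q .
\]
Outside $\bigcup\mathcal S$ we have $\omega g^q=a|\nabla v|^q$. On $P\in\mathcal S$, since $\gamma\ge0$ and $p\vartheta\ge1$,
\[
\omega g^q\le\ell_P^\alpha(t/\ell_P)^{q-p}\mean{|\nabla v|}_P^p\le\ell_Q^\gamma t^{q-p}\mean{|\nabla v|^{p\vartheta}}_P^{1/\vartheta}.
\]
So \eqref{eq:poincare} follows from \eqref{eq:jensen}. Together with the usual Poincar\'e inequality in $W^{1,1}$ it gives \eqref{eq:poincare2}.
\end{proof}

The following consequence replaces the Sobolev--Poincar\'e inequality.

\begin{corollary}[Level set estimate]\label{cor:level}
Let $Q\Subset\Omega$, $t>0$ and $v\in W^{1,1}(Q)$ with $0\le v\le t$ and $\mean v_Q\le t/2$. Then $E:=Q\cap\{v=t\}$ satisfies
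\begin{align}
(t/\ell_Q)^q\,a(E)&\lesssim\int_Qa|\nabla v|^q+\ell_Q^\gamma t^{q-p}|\nabla v|^p\,dx,\label{eq:level}\\
\int_E\phi(x,t/\ell_Q)\,dx&\lesssim(1+\ell_Q^\gamma t^{q-p})\int_Q\phi(x,|\nabla v|)\,dx.\label{eq:level2}
\end{align}
\end{corollary}

\begin{proof}
For a.e.\ $x\in E$, telescoping over the dyadic subcubes $P\ni x$ of $Q$ gives $t/2\le2^n\sum_{P\ni x}\fint_P|v-\mean v_P|\,dy$. Since $\sum_{P\ni x}\ell_P=2\ell_Q$, one of these cubes satisfies
\[
\fint_P\frac{|v-\mean v_P|}{\ell_P}\,dy\ge2^{-n-2}\frac t{\ell_Q}.
\]
The maximal dyadic cubes with this property are disjoint and cover almost all of $E$. On each of them, \eqref{eq:poincare} and Jensen's inequality give
\[
(t/\ell_Q)^qa(P)\lesssim\int_Pa|\nabla v|^q+\ell_Q^\gamma t^{q-p}|\nabla v|^p\,dx .
\]
Summing proves \eqref{eq:level}. The usual Poincar\'e inequality gives $(t/\ell_Q)^p|E|\lesssim\int_Q|\nabla v|^p\,dx$, and \eqref{eq:level2} follows.
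\end{proof}

\section{Regularity results}\label{sec:reg}

We use De Giorgi's method. Recall from \cite[Lemma~7.1]{Giu} that a nonnegative sequence with $y_{k+1}\le Ab^ky_k^{1+\epsilon}$, where $A,\epsilon>0$ and $b>1$, tends to zero provided that
\begin{equation}\label{eq:DG}
y_0\le A^{-1/\epsilon}b^{-1/\epsilon^2}.
\end{equation}

\subsection{Caccioppoli inequality and local boundedness}
A \emph{cut-off for $(rQ,RQ)$} is a Lipschitz function $\eta$ with $0\le\eta\le1$, $\eta=1$ on $rQ$ and $\eta=0$ outside $RQ$. We state the Caccioppoli inequality in a form that leaves the cut-off free.

\begin{lemma}[Caccioppoli inequality]\label{lem:cacc}
Let $u$ be a $\Lambda$-quasi-minimizer, $k\in\R$, $v:=(u-k)_+$, $0<r_0<R_0$ and $R_0Q\Subset\Omega$. Suppose that for all $r_0\le r<R\le R_0$ there is a cut-off $\eta$ for $(rQ,RQ)$ with $\int\phi(x,v|\nabla\eta|)\,dx\le A(R-r)^{-N}$. Then
\[
\int_{r_0Q}\phi(x,|\nabla v|)\,dx\le c(q,\Lambda,N)\,A\,(R_0-r_0)^{-N}.
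\]
In particular, we always have
\begin{equation}\label{eq:cacc}
\int_{r_0Q}\phi(x,|\nabla v|)\,dx\lesssim\int_{R_0Q}\phi\Big(x,\frac v{(R_0-r_0)\ell_Q}\Big)dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $I(r):=\int_{rQ}\phi(x,|\nabla v|)\,dx$ and $\psi:=-\eta v$. On $\{\psi\ne0\}$ we have $\nabla(u+\psi)=(1-\eta)\nabla v-v\nabla\eta$. Hence
\[
I(r)\le2^q\Lambda\big(I(R)-I(r)+A(R-r)^{-N}\big).
\]
Thus $I(r)\le\theta I(R)+A(R-r)^{-N}$ with $\theta=\theta(q,\Lambda)<1$. The standard iteration lemma \cite[Lemma~6.1]{Giu} removes the term $\theta I(R)$. For \eqref{eq:cacc} use cut-offs with $|\nabla\eta|\le2/((R-r)\ell_Q)$ and $N=q$.
\end{proof}

Condition \eqref{eq:gap2} enters only through the next lemma.

\begin{lemma}[Choice of the cut-off]\label{lem:cutoff}
Assume \eqref{eq:gap2}. Let $Q=(-1,1)^n$, $2Q\Subset\Omega$ and $\mean a_{2Q}\le1$. Let $1\le r<R\le2$, $0\le v\in W^{1,p}(RQ)$, $X>0$ and $Y\in(0,1]$ satisfy
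\[
\int_{RQ}v^p+\phi(x,|\nabla v|)\,dx\le X,\qquad|RQ\cap\{v>0\}|\le Y|2Q|.
\]
Then there is a cut-off $\eta$ for $(rQ,RQ)$ with
\[
\int_{RQ}v^p+\phi(x,v|\nabla\eta|)\,dx\lesssim(R-r)^{-N}\big(XY^\epsilon+X^{q/p}Y^{\epsilon'}\big).
\]
Here $N,\epsilon>0$ depend only on the data. If \eqref{eq:gap2} is strict, then $\epsilon'=\epsilon$. Otherwise $\epsilon'=0$.
\end{lemma}

\begin{proof}
Put $\delta:=R-r$ and
\[
\kappa:=\max\Big\{\frac{n-1}p-1,\,1\Big\},\qquad\tau:=p+\alpha-\kappa(q-p).
\]
By \eqref{eq:gap1} and \eqref{eq:gap2} we have $\tau\ge0$, and $\tau>0$ if \eqref{eq:gap2} is strict.

\emph{Step 1: good radii.} Let $\mu$ be the image of the measure $1_{RQ}|\nabla v|^p\,dx$ under $x\mapsto|x|_\infty$. Its mass is at most $pX$. Let $G$ be the set of those $\rho\in(r,r+\delta/2)$ for which
\[
\mu([\rho-\ell,\rho+\ell])\le c_1X\ell/\delta\qquad\text{for all }\ell>0 .
\]
By the weak type $(1,1)$ estimate for the maximal function on $\R$, we have $|G|\ge\delta/4$ if $c_1$ is large. Define
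\[
\eta(x):=\frac{|G\cap(|x|_\infty,\infty)|}{|G|},\qquad S:=\{x:|x|_\infty\in G\}.
\]
Then $\eta$ is a cut-off for $(rQ,RQ)$ and $|\nabla\eta|\le4\delta^{-1}1_S$ a.e. The embedding $W^{1,p}(RQ)\subset L^{pn/(n-1)}(RQ)$ and H\"older's inequality give $\int_{RQ}v^p\,dx\lesssim XY^{1/n}$. It remains to estimate $\int_Sav^q\,dx$.

\emph{Step 2: mean values near $S$.} Let $\ell_*$ be the power of $2$ in $(\delta/8,\delta/4]$. Let $P$ be a standard dyadic cube that meets $S$ and has $\ell_P\le\ell_*$. Then $P\subset RQ$ and $\int_P|\nabla v|^p\,dx\le c_1X\ell_P/\delta$. Therefore
\[
\fint_P|v-\mean v_P|\,dx\lesssim(X/\delta)^{1/p}\ell_P^{1-\frac{n-1}p}\le(X/\delta)^{1/p}\ell_P^{-\kappa}.
\]
The same holds for the ancestors of $P$ up to side length $\ell_*$. On the last of these the mean of $v$ is at most $(X/\ell_*^n)^{1/p}$. Telescoping gives
\begin{equation}\label{eq:means}
\mean v_P\le Z\ell_P^{-\kappa},\qquad Z:=c_2\,\delta^{-n/p}X^{1/p}.
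\end{equation}

\emph{Step 3: truncation.} For each power $\ell\le\ell_*$ of $2$ put $t_\ell:=2Z\ell^{-\kappa}$. By \eqref{eq:means}, Corollary~\ref{cor:level} applies to $\min\{(v-t_\ell)_+,t_\ell\}$ on every dyadic cube of side length $\ell$ that meets $S$. We sum \eqref{eq:level} over these cubes and use $\ell^{q+\gamma}t_\ell^{q-p}=(2Z)^{q-p}\ell^\tau$. This gives
\[
t_\ell^q\,a(S\cap\{v\ge2t_\ell\})\lesssim\int_{RQ\cap\{t_\ell<v<2t_\ell\}}\ell^qa|\nabla v|^q+Z^{q-p}\ell^\tau|\nabla v|^p\,dx .
\]
Since $t_{\ell/2}=2^\kappa t_\ell\ge2t_\ell$, the domains of integration are disjoint. Let $\ell_0\le\ell_*$ be a power of $2$. Summing over $\ell\le\ell_0$, we get
\[
\int_{S\cap\{v\ge2t_{\ell_0}\}}av^q\,dx\le\sum_{\ell\le\ell_0}(2t_{\ell/2})^q\,a(S\cap\{v\ge2t_\ell\})\lesssim(\ell_0^q+Z^{q-p}\ell_0^\tau)X .
\]
By \eqref{eq:Ainf} on $2Q$ we have $a(RQ\cap\{v>0\})\lesssim Y^{\epsilon_0}$. Hence
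\[
\int_{S\cap\{v<2t_{\ell_0}\}}av^q\,dx\lesssim Z^q\ell_0^{-\kappa q}Y^{\epsilon_0}.
\]
Choose $\ell_0$ with $\ell_0\le\ell_*Y^{\epsilon_0/(2\kappa q)}<2\ell_0$. Then
\[
\int_Sav^q\,dx\lesssim XY^{\frac{\epsilon_0}{2\kappa}}+\delta^{-\frac{nq}p-\kappa q}X^{q/p}\Big(Y^{\frac{\tau\epsilon_0}{2\kappa q}}+Y^{\frac{\epsilon_0}2}\Big),
\]
which proves the lemma.
\end{proof}

\begin{theorem}[$L^\infty$-estimates]\label{thm:bounded}
Assume \eqref{eq:gap1} and \eqref{eq:gap2}. Then every $\Lambda$-quasi-minimizer $u$ is locally bounded. If \eqref{eq:gap2} is strict, there is $N_0$, depending only on the data, such that for $2Q\Subset\Omega$
\[
\osc_Qu\lesssim\ell_Q\,\mathcal E^{1/p}\big(1+m(2Q)\,\mathcal E^{\frac{q-p}p}\big)^{N_0},\qquad\mathcal E:=\fint_{2Q}\phi(x,|\nabla u|)\,dx .
\]
\end{theorem}

\begin{proof}
Let $x_0$ be the center of $Q$, $\rho:=\ell_Q/2$ and $m:=m(2Q)$. Put
\[
\tilde a(x):=\frac{a(x_0+\rho x)}m,\qquad\tilde u(x):=m^{\frac1{q-p}}\,\frac{u(x_0+\rho x)-\mean u_{2Q}}\rho .
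\]
This multiplies the energy density by $m^{p/(q-p)}$, so $\tilde u$ is a $\Lambda$-quasi-minimizer for the coefficient $\tilde a$. Since $m\ge\rho^\alpha$, Lemma~\ref{lem:Aq} gives $[\tilde a]_{q,\alpha}\le K$. We may therefore assume that $Q=(-1,1)^n$, $\mean a_{2Q}\le1$ and $\mean u_{2Q}=0$. By symmetry it suffices to bound $u$ from above on $Q$. In the strict case the required bound is $c\,\mathcal E^{1/p}(1+\mathcal E^{(q-p)/p})^{N_0}$.

For $h>0$ and $k\ge0$ let $R_k:=1+2^{-k}$, $v_k:=(u-(2-2^{-k})h)_+$ and
\[
X_k:=\int_{R_kQ}v_k^p+\phi(x,|\nabla v_k|)\,dx,\qquad Y_k:=\min\{1,2^{(k+1)p}h^{-p}X_k\}.
\]
The sequence $X_k$ is nonincreasing, and $X_k\to0$ implies $u\le2h$ on $Q$. We may assume that all $X_k$ are positive. Chebyshev's inequality gives $|R_kQ\cap\{v_{k+1}>0\}|\le Y_k|2Q|$. So Lemma~\ref{lem:cutoff} applies to $v_{k+1}$, $X_k$, $Y_k$ whenever $R_{k+1}\le r<R\le R_k$. With Lemma~\ref{lem:cacc} we obtain
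\begin{equation}\label{eq:recursion}
X_{k+1}\lesssim2^{kN}\big(X_kY_k^\epsilon+X_k^{q/p}Y_k^{\epsilon'}\big).
\end{equation}

By dominated convergence, $X_0\to0$ as $h\to\infty$. If $h\ge1$ and $X_0\le1$, then \eqref{eq:recursion} gives $X_{k+1}\le cb^kX_k^{1+\min\{\epsilon,\,q/p-1\}}$ with $c,b$ independent of $h$. By \eqref{eq:DG}, $X_k\to0$ for large $h$.

Now let \eqref{eq:gap2} be strict. By Poincar\'e's inequality $X_k\lesssim\mathcal E$. So $y_k:=h^{-p}X_k$ satisfies $y_0\lesssim h^{-p}\mathcal E$ and $y_{k+1}\le c(1+\mathcal E^{(q-p)/p})b^ky_k^{1+\epsilon}$. Thus \eqref{eq:DG} holds for $h=c\,\mathcal E^{1/p}(1+\mathcal E^{(q-p)/p})^{1/(p\epsilon)}$ with $c$ large.
\end{proof}

\subsection{H\"older continuity and Harnack's inequality}
In this subsection \eqref{eq:gap2} is not assumed, and constants may also depend on $H$.

\begin{lemma}[Expansion of positivity]\label{lem:density}
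For every $H\ge1$ there is $\varepsilon_H\in(0,\frac12)$, depending only on $H$ and the data, with the following property. Let $w$ be a $\Lambda$-quasi-minimizer with $w\ge0$ in $4Q\Subset\Omega$. If $\nu>0$ satisfies
\[
\ell_Q^\gamma\nu^{q-p}\le H\qquad\text{and}\qquad|2Q\cap\{w\ge\nu\}|\ge4^{-n}|2Q|,
\]
then $w\ge\varepsilon_H\nu$ a.e.\ in $Q$.
\end{lemma}

\begin{proof}
Write $\ell:=\ell_Q$. For $0<t\le\nu$ we have $\phi(x,t/\ell)\eqsim(t/\ell)^q(a(x)+b)$, where $b:=4^\alpha H(\ell/t)^{q-p}\ge\ell_{4Q}^\alpha$. So \eqref{eq:Ainf} gives, for measurable $E\subset4Q$,
\begin{equation}\label{eq:mut}
\Big(\frac{|E|}{|Q|}\Big)^q\lesssim\mu_t(E):=\frac{\int_E\phi(x,t/\ell)\,dx}{\int_{4Q}\phi(x,t/\ell)\,dx}\lesssim\Big(\frac{|E|}{|Q|}\Big)^{\epsilon_0}.
\end{equation}

\emph{Step 1.} For $j\ge0$ let $k_j:=2^{-j}\nu$ and
\[
F_j:=2Q\cap\{k_{j+1}<w<k_j\},\qquad d_j:=\frac{|2Q\cap\{w\le k_j\}|}{|2Q|}.
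\]
The function $v:=\min\{(k_j-w)_+,k_{j+1}\}$ vanishes on $\{w\ge\nu\}$ and equals $k_{j+1}$ on $\{w\le k_{j+1}\}$. Hence $\fint_{2Q}|v-\mean v_{2Q}|\,dx\gtrsim d_{j+1}k_j$. By \eqref{eq:poincare2}, H\"older's inequality and \eqref{eq:cacc},
\begin{align*}
d_{j+1}^q(M_{2Q}\phi)(k_j/\ell)&\lesssim\Big(\fint_{2Q}1_{F_j}\phi(x,|\nabla w|)^\vartheta dx\Big)^{1/\vartheta}\\
&\le\Big(\frac{|F_j|}{|2Q|}\Big)^{\frac1\vartheta-1}\fint_{2Q}\phi(x,|\nabla(k_j-w)_+|)\,dx\\
&\lesssim\Big(\frac{|F_j|}{|2Q|}\Big)^{\frac1\vartheta-1}(M_{4Q}\phi)(k_j/\ell).
\end{align*}
The two averages of $\phi$ are comparable by \eqref{eq:mut}. The sets $F_j$ are disjoint, so for every $J\ge1$ there is $j<J$ with $|F_j|\le|2Q|/J$. Since $d_j$ is nonincreasing,
\begin{equation}\label{eq:dJ}
d_J\lesssim J^{-\frac{1-\vartheta}{q\vartheta}}.
\end{equation}

\emph{Step 2.} Let $J$ be so large that $d_J\le2^{-n-1}$, and put $t:=k_J$. For $i\ge0$ define
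\[
Q_i:=(1+2^{-i})Q,\quad h_i:=\tfrac12(1+2^{-i})t,\quad E_i:=Q_i\cap\{w<h_i\},\quad y_i:=\mu_t(E_i).
\]
We show that $y_i\to0$ if $J$ is large. We may assume $|E_i|>0$ for all $i$. Since $2|E_i|\le|Q|$, we can partition $Q_{i+1}$ into congruent cubes $P$ with $2|E_i|\le|P|<2^{n+1}|E_i|$. Let $t_i:=h_i-h_{i+1}=2^{-i-2}t$ and $v:=\min\{(h_i-w)_+,t_i\}$. Then $\mean v_P\le t_i/2$, and $v=t_i$ on $E_{i+1}$. Summing \eqref{eq:level2} over the cubes $P$ and using \eqref{eq:cacc}, we get
\[
\int_{E_{i+1}}\phi(x,t_i/\ell_P)\,dx\lesssim\int_{Q_{i+1}}\phi(x,|\nabla(h_i-w)_+|)\,dx\lesssim2^{iq}\int_{E_i}\phi(x,t/\ell)\,dx .
\]
As $\ell_P\le2\ell$, we have $\phi(x,t_i/\ell_P)\gtrsim2^{-iq}(\ell/\ell_P)^p\phi(x,t/\ell)$. Moreover, $\ell_P/\ell\lesssim y_i^{1/(nq)}$ by \eqref{eq:mut}. Thus
\[
y_{i+1}\lesssim4^{iq}y_i^{1+\frac p{nq}},\qquad y_0\lesssim d_J^{\epsilon_0},
\]
with constants independent of $J$. By \eqref{eq:dJ} we can fix $J$, depending only on the data and $H$, such that \eqref{eq:DG} holds. Then $w\ge t/2=2^{-J-1}\nu$ a.e.\ in $Q$.
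\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:bounded} it suffices to treat locally bounded $u$ under \eqref{eq:gap1}. Fix $Q$ and $H$ with \eqref{eq:H}.

\emph{Step 1: oscillation decay.} Let $4P\subset2Q$. One of the functions $u-\inf_{4P}u$ and $\sup_{4P}u-u$ is at least $\frac12\osc_{4P}u$ on half of $2P$. Lemma~\ref{lem:density} gives
\[
\osc_Pu\le(1-\varepsilon_H/2)\osc_{4P}u .
\]
We iterate this on concentric cubes. After a number of steps depending only on the data and $H$, we have $\ell_P^\gamma(\osc_{4P}u)^{q-p}\le1$. From then on we may use $\varepsilon_1$ in place of $\varepsilon_H$. Define $\beta$ by $4^{-\beta}=1-\varepsilon_1/2$. Then
\begin{equation}\label{eq:decay}
\osc_{\rho P}u\lesssim\rho^\beta\osc_Pu\qquad\text{for all cubes }P\subset2Q\text{ and }0<\rho\le1.
\end{equation}
So $u$ has a representative in $C^{0,\beta}_{\rm loc}(2Q)$, and $\ell_Q^\beta[u]_{C^{0,\beta}(Q)}\lesssim\osc_{\frac32Q}u$.

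\emph{Step 2: proof of \eqref{eq:holder}.} We use the point selection argument of Krylov and Safonov, as in \cite{DiB}. Let $P\subset2Q$ be a cube, $N>0$ and $f:=u-k$ with $k\in\R$. Let $d(x)$ be the distance from $x$ to $\partial P$ in the maximum norm, and let $y\in P$ maximize $d^N|f|$ over $P$. On the cube with center $y$ and side length $d(y)$ we have $|f|\le2^N|f(y)|$. By \eqref{eq:decay} there is $c_N\in(0,1)$, depending only on the data, $H$ and $N$, such that
\begin{equation}\label{eq:select}
|f|\ge\tfrac12|f(y)|\quad\text{on the cube $P_y$ with center $y$ and side length }c_Nd(y).
\end{equation}
For $P=2Q$, $N=n$ and $k=\mean u_{2Q}$ this yields
\[
\ell_Q^n\sup_{\frac32Q}|f|\lesssim d(y)^n|f(y)|\lesssim\int_{2Q}|f|\,dx .
\]
Together with Step 1 this proves \eqref{eq:holder}.

\emph{Step 3: proof of \eqref{eq:harnack}.} It suffices to prove \eqref{eq:harnack} for $u-\inf_{2Q}u$, so we may assume $0\le u\le\osc_{2Q}u$ in $2Q$. Let $P$ have its center in $Q$ and side length $\ell_Q/32$. Use \eqref{eq:select} with $k=0$ and $2^{-N}=\varepsilon_H$. Choose $j$ with $2\ell_P\le2^j\ell_{P_y}<4\ell_P$. Then $P\subset2^jP_y$ and $2^{j+2}P_y\subset2Q$. Applying Lemma~\ref{lem:density} successively to $2P_y,4P_y,\dots,2^jP_y$, we get
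\[
\inf_Pu\ge\tfrac12\,2^{-jN}u(y)\gtrsim\Big(\frac{d(y)}{\ell_P}\Big)^Nu(y)\gtrsim\sup_{\frac12P}u .
\]
Any two points of $Q$ are joined by a chain of boundedly many overlapping cubes $\frac12P$. This proves \eqref{eq:harnack}.
\end{proof}

\begin{remark}
Let $\phi\in\mathcal A$, $p\le n$ and $\alpha=\alpha_0$. Let $u$ be a weak solution and $B$ the ball circumscribed about $2Q$. Assume the normalization of \cite{ADKO}, namely $2B\Subset\Omega$ and $\int_{2B}\phi(x,|\nabla u|)\,dx\le1$. The $L^\infty$-estimate and the Poincar\'e inequality of \cite{ADKO} give $\osc_{2Q}u\le c\,\ell_Q^{1-n/p}$. So \eqref{eq:H} holds with $H$ depending only on the data, and the constants in \eqref{eq:holder} and \eqref{eq:harnack} are independent of $u$.
\end{remark}

\section{Counterexamples}\label{sec:sharp}

We now prove Theorem~\ref{thm:sharp}. Let $\Omega=(-1,1)^n$ and write $x=(x',x_n)$. In each construction $a^{1/\alpha}$ is Lipschitz, so $a\in A_{q,\alpha}(\Omega)$ by Example~\ref{ex:basic}.

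For $g\in W^{1,p}(\Omega)$ with $\J(g)<\infty$, the direct method and strict convexity give a unique minimizer $u_g$ of $\J$ in $g+W^{1,p}_0(\Omega)$. It satisfies the weak form of \eqref{eq:pde}. The identity $\J(\min\{u,v\})+\J(\max\{u,v\})=\J(u)+\J(v)$ and uniqueness show that $g_1\le g_2$ implies $u_{g_1}\le u_{g_2}$. In particular, if $g$ is bounded, then $u_g$ is bounded and belongs to $W^{1,\phi}(\Omega)$. Below, $T$ is a large parameter and all implicit constants are independent of $T$.

\subsection{Unbounded solutions}
Assume that \eqref{eq:gap2} fails. As in Giaquinta's example \cite{Gia}, the solution will be large near a line. With $\kappa:=\frac{p+\alpha}{q-p}$ we have
\[
\lambda:=n-1-p-\kappa p=n-1+\alpha-\kappa q>0 .
\]
For $k\ge1$ let $z_k:=2^{-k}e_1\in\R^{n-1}$ and $\rho_k:=2^{-k-3}$. The balls $B(z_k,2\rho_k)$ are disjoint. Put
\[
a(x):=\sum_k(\rho_k-|x'-z_k|)_+^\alpha,\qquad g_k(x):=T\rho_k^{-\kappa}\min\Big\{1,\Big(2-\frac{|x'-z_k|}{\rho_k}\Big)_+\Big\}.
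\]
Since $a|\nabla g_k|=0$, we have $\J(g_k)\lesssim T^p\rho_k^\lambda$. Also $\int_\Omega g_k^p+ag_k^q\,dx\lesssim T^q\rho_k^\lambda$. Hence $g:=\sum_kg_k\in W^{1,\phi}(\Omega)$. Let $u:=u_g$. As $a$ does not depend on $x_n$, the one-dimensional Poincar\'e inequality gives $\int_\Omega a|u-g|^q\,dx\lesssim\int_\Omega a|\partial_nu|^q\,dx$. So $u\in W^{1,\phi}(\Omega)$.

Suppose that $u_{g_k}\le\frac12T\rho_k^{-\kappa}$ a.e.\ on $B(z_k,\rho_k/2)\times(-\frac12,\frac12)$. On almost every vertical segment through this set, $u_{g_k}$ has the boundary value $T\rho_k^{-\kappa}$. Therefore
\[
T^q\rho_k^\lambda=\rho_k^{n-1+\alpha}(T\rho_k^{-\kappa})^q\lesssim\J(u_{g_k})\le\J(g_k)\lesssim T^p\rho_k^\lambda .
\]
For a large $T$, independent of $k$, this is impossible. Since $u\ge u_{g_k}$ for all $k$, the solution $u$ is unbounded on $(-\frac34,\frac34)^n$.

\subsection{Bounded irregular solutions}
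Assume that $q>p+\alpha$. Irregular minimizers in this range are known. The two Cantor-type geometries below are taken from Balci, Diening and Surnachev \cite{BDS20,BDS25}, who build on \cite{Zhi,FMM}. We include short proofs of the exact statements that we need. Let $\zeta$ be a smooth probability density supported in the ball $B(0,\frac12)\subset\R^{n-1}$.

\emph{The case $p<n$.} Choose $d$ with $\max\{0,n+\alpha-q\}<d<n-p$. Let $\mathcal C\subset[-\frac14,\frac14]^{n-1}$ be a self-similar Cantor set of dimension $d$. Its natural probability measure $\mu$ satisfies $\mu(B(z,r))\lesssim r^d$. For $r\le1$, the $r$-neighborhood of $\mathcal C\times\{0\}$ in $\R^n$ has measure $\lesssim r^{n-d}$. With $D:=\dist(\cdot,\mathcal C)$ put
\[
a(x):=(|x_n|-D(x'))_+^\alpha,\qquad g(x):=\frac{Tx_n}{\max\{|x_n|,D(x')\}}.
\]
Then $|g|\le T$ and $|\nabla g|\lesssim T/\dist(x,\mathcal C\times\{0\})$, and $\nabla g=0$ on $\{a>0\}$. Since $d<n-p$, we get $g\in W^{1,p}(\Omega)$ and $\J(g)\lesssim T^p$. Let $u:=u_g$ and
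\[
U(s):=\iint u(z+|s|y,s)\,\zeta(y)\,dy\,d\mu(z),\qquad0<|s|\le1.
\]
The distribution of $z+|s|y$ has a density bounded by $c|s|^{d+1-n}$, and $a(\cdot,s)\ge(|s|/2)^\alpha$ on its support. By smooth approximation, $U$ is locally absolutely continuous on $\{0<|s|\le1\}$ with $U(\pm1)=\pm T$. Jensen's inequality gives
\[
|U'(s)|^q\lesssim|s|^{d+1-n-\alpha}\int a(x',s)|\nabla u(x',s)|^q\,dx'.
\]
As $n-1+\alpha-d<q-1$, H\"older's inequality yields $\int_{-1}^1|U'|\,ds\lesssim\J(u)^{1/q}\lesssim T^{p/q}$. If $u$ were continuous, then $U(0+)=U(0-)$ and hence $2T\lesssim T^{p/q}$. So $u$ is bounded and discontinuous for large $T$.

\emph{The case $p=n$.} Let $\mathcal C\subset[0,\frac12]$ be the symmetric Cantor set whose $k$-th generation consists of $2^k$ intervals of length $\ell_k:=2^{-(k+1)^2}$. Let $\mu$ give each of these intervals the mass $2^{-k}$. With $F(s):=\mu((-\infty,s])$ and $D:=\dist(\cdot,\mathcal C)$ put
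\[
a(x):=(D(x_n)-|x'|)_+^\alpha,\qquad g(x):=\frac T2\int_{-1}^1F(x_n+\xi|x'|)\,d\xi .
\]
Then $g$ is continuous, $0\le g\le T$, and $g=TF(x_n)$ is locally constant on $\{a>0\}$. For $r=|x'|>0$ we have $|\nabla g|\lesssim Tr^{-1}\mu([x_n-r,x_n+r])$. Moreover, $\int\mu([s-r,s+r])\,ds=2r$, and $\mu([s-r,s+r])\lesssim2^{-k}$ if $r\le\ell_k$. Polar coordinates in $x'$ give $g\in W^{1,n}(\Omega)$ and
\[
\J(g)\lesssim T^n\Big(1+\sum_{k\ge0}2^{-k(n-1)}\log\frac{\ell_k}{\ell_{k+1}}\Big)\lesssim T^n .
\]
Let $u:=u_g$ and $U(s):=\int u(D(s)y,s)\,\zeta(y)\,dy$. Then $U(-1)=0$ and $U(1)=T$. As before, $U$ is locally absolutely continuous on $[-1,1]\setminus\mathcal C$, with
\[
|U'(s)|^q\lesssim D(s)^{1-n-\alpha}\int a(x',s)|\nabla u(x',s)|^q\,dx'.
\]
Here $\theta:=\frac{n-1+\alpha}{q-1}<1$, so $\int_{-1}^1D^{-\theta}\,ds\lesssim1+\sum_k2^k\ell_k^{1-\theta}<\infty$. Thus $\int_{[-1,1]\setminus\mathcal C}|U'|\,ds\lesssim T^{n/q}$.

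Suppose that $u$ is locally H\"older continuous. Then $U\in C^{0,\beta}([0,\frac12])$ for some $\beta>0$. The increments of $U$ over the intervals of generation $k$ then add up to $O(2^k\ell_k^\beta)$, which tends to zero. Hence $T=U(1)-U(-1)\lesssim T^{n/q}$, which is false for large $T$. This completes the proof of Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{BCDM24}

\bibitem[ABD26]{ABD} D.~Adamadze, A.~Kh.~Balci, L.~Diening, \emph{Variable exponent regularity via Muckenhoupt condition}, arXiv:2608.12095.

\bibitem[ADKO26]{ADKO} D.~Adamadze, L.~Diening, T.~Kopaliani, J.~Ok, \emph{Double phase meets Muckenhoupt}, arXiv:2601.20736.

\bibitem[BDS20]{BDS20} A.~Kh.~Balci, L.~Diening, M.~Surnachev, \emph{New examples on Lavrentiev gap using fractals}, Calc. Var. Partial Differential Equations 59 (2020).

\bibitem[BDS23]{BDS25} A.~Kh.~Balci, L.~Diening, M.~Surnachev, \emph{Scalar minimizers with maximal singular sets and lack of Meyers property}, arXiv:2312.15772.

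\bibitem[BCM15]{BCM15} P.~Baroni, M.~Colombo, G.~Mingione, \emph{Harnack inequalities for double phase functionals}, Nonlinear Anal. 121 (2015).

\bibitem[BCM18]{BCM18} P.~Baroni, M.~Colombo, G.~Mingione, \emph{Regularity for general functionals with double phase}, Calc. Var. Partial Differential Equations 57 (2018).

\bibitem[BS21]{BS} P.~Bella, M.~Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. 74 (2021).

\bibitem[BCDM24]{BCDM} M.~Borowski, I.~Chlebicka, F.~De~Filippis, B.~Miasojedow, \emph{Absence and presence of Lavrentiev's phenomenon for double phase functionals upon every choice of exponents}, Calc. Var. Partial Differential Equations 63 (2024).

\bibitem[CM15a]{CMa} M.~Colombo, G.~Mingione, \emph{Regularity for double phase variational problems}, Arch. Ration. Mech. Anal. 215 (2015).

\bibitem[CM15b]{CMb} M.~Colombo, G.~Mingione, \emph{Bounded minimisers of double phase variational integrals}, Arch. Ration. Mech. Anal. 218 (2015).

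\bibitem[DiB89]{DiB} E.~DiBenedetto, \emph{Harnack estimates in certain function classes}, Atti Sem. Mat. Fis. Univ. Modena 37 (1989).

\bibitem[DHHR11]{DHHR} L.~Diening, P.~Harjulehto, P.~H\"ast\"o, M.~R\r{u}\v{z}i\v{c}ka, \emph{Lebesgue and Sobolev spaces with variable exponents}, Lecture Notes in Math. 2017, Springer, 2011.

\bibitem[FKS82]{FKS} E.~Fabes, C.~Kenig, R.~Serapioni, \emph{The local regularity of solutions of degenerate elliptic equations}, Comm. Partial Differential Equations 7 (1982).

\bibitem[FMM04]{FMM} I.~Fonseca, J.~Mal\'y, G.~Mingione, \emph{Scalar minimizers with fractal singular sets}, Arch. Ration. Mech. Anal. 172 (2004).

\bibitem[Gia87]{Gia} M.~Giaquinta, \emph{Growth conditions and regularity, a counterexample}, Manuscripta Math. 59 (1987).

\bibitem[Giu03]{Giu} E.~Giusti, \emph{Direct methods in the calculus of variations}, World Scientific, 2003.

\bibitem[Gra14]{Gra} L.~Grafakos, \emph{Classical Fourier analysis}, 3rd ed., Springer, 2014.

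\bibitem[HHL19]{HHL} P.~Harjulehto, P.~H\"ast\"o, M.~Lee, \emph{H\"older continuity of $\omega$-minimizers of functionals with generalized Orlicz growth}, arXiv:1906.01866.

\bibitem[Hed72]{Hed} L.~I.~Hedberg, \emph{On certain convolution inequalities}, Proc. Amer. Math. Soc. 36 (1972).

\bibitem[HS21]{HS} J.~Hirsch, M.~Sch\"affner, \emph{Growth conditions and regularity, an optimal local boundedness result}, Commun. Contemp. Math. 23 (2021), arXiv:1911.12822.

\bibitem[NT26]{NT} T.-N.~Nguyen, M.-P.~Tran, \emph{Revisiting multi-phase variational problems: A Muckenhoupt weight approach}, arXiv:2606.25958.

\bibitem[TN26]{TN} M.-P.~Tran, T.-N.~Nguyen, \emph{Harnack inequality for double-phase functionals with Muckenhoupt-type growth functions}, arXiv:2607.20855.

\bibitem[Zhi95]{Zhi} V.~V.~Zhikov, \emph{On Lavrentiev's phenomenon}, Russian J. Math. Phys. 3 (1995).

\end{thebibliography}
\end{document}
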